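\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}
\sloppy
\title{A short proof of the conditional limit theorems for\\ intermediately subcritical branching processes\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediately subcritical branching process in random environment that is conditioned to survive passes through bottlenecks, located at the running minima of the associated random walk. This was shown by Afanasyev, B\"oinghoff, Kersting and Vatutin, together with limit theorems for the survival probability, the final population and the environment. We give a short proof of all four results. Size-biasing replaces the conditioning by an explicit weight, and Feller's rearrangement of the environment reduces the limit theorem at a bottleneck to the almost sure convergence of one supermartingale. The limits are obtained jointly, and the non-lattice assumption is not needed.
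\end{abstract}

\section{Introduction and main results}

We consider the branching process in random environment of \cite{at,sm}. Let $Q$ be a random probability measure on $\mathbb N_0=\{0,1,\ldots\}$ whose mean $m(Q)=\sum_y yQ(y)$ is a.s.\ positive and finite. The \emph{environment} $\Pi=(Q_1,Q_2,\ldots)$ consists of i.i.d.\ copies of $Q$. Given $\Pi$, the generation sizes $Z_0=1,Z_1,\ldots$ form a Markov chain with
\[ \mathbb P(Z_n=y\mid Z_{n-1}=z,\Pi)=Q_n^{*z}(y)\ , \]
where $Q_n^{*z}$ is the $z$-fold convolution. Put $X=\log m(Q)$ and $X_n=\log m(Q_n)$. The \emph{associated random walk} $S_n=X_1+\cdots+X_n$, $S_0=0$, satisfies $\mathbb E[Z_n\mid\Pi]=e^{S_n}$. We write
\[ \tau_n=\min\{k\le n: S_k=\min(S_0,\ldots,S_n)\}\ . \]

Subcritical processes fall into three regimes, going back to Afanasyev \cite{af80} and Dekking \cite{de}. This paper concerns the middle one.

\paragraph{Assumption A1.} $\mathbb E[Xe^X]=0$.

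\medskip\noindent
Let $\gamma=\mathbb E[e^X]$. Under the measure $\bP$ the $Q_n$ are i.i.d.\ with the tilted law $\gamma^{-1}m(q)\,\mathbb P(Q\in dq)$, and the branching mechanism given $\Pi$ is unchanged. Thus $\bE[X]=0$, $\bE[e^{-X}]=\gamma^{-1}$, and
\begin{equation}\label{tilt}
\mathbb E[F]=\gamma^n\,\bE[Fe^{-S_n}]
\end{equation}
for non-negative functions $F$ of $Q_1,\ldots,Q_n,Z_0,\ldots,Z_n$.

\paragraph{Assumption A2.} \emph{Under $\bP$, $X$ is in the domain of attraction of a non-degenerate stable law of index $\alpha\in(1,2]$.}

\medskip\noindent
Then there are numbers $a_n$, regularly varying with index $1/\alpha$, such that under $\bP$ the processes
\[ Y^n=\big(S_{\lfloor nt\rfloor}/a_n\big)_{0\le t\le1} \]
converge in the Skorohod space $D[0,1]$ to a strictly stable L\'evy process $L$. Let $L^-$ be its negative meander and put
\[ L^*_t=L^-_1-L^-_{(1-t)-}\ ,\quad 0\le t\le 1\ ,\qquad L^-_{0-}=0\ . \]
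This is $L$ conditioned to have its minimum at time $1$.

\paragraph{Assumption A3.} \emph{There are $\varepsilon>0$ and $a\in\mathbb N$ such that}
\[ \bE\big[(\log^+\zeta(a))^{\alpha+\varepsilon}\big]<\infty\ ,\quad\text{\emph{where} }\ \zeta(a)=m(Q)^{-2}\sum_{y\ge a}y^2Q(y)\ . \]

Assumptions A1 to A3 are in force throughout. The four theorems below are due to Afanasyev, B\"oinghoff, Kersting and Vatutin \cite{abkv}, who require in addition that $X$ be non-lattice. Earlier versions of the first one are in \cite{af80,gkv,va}.

\begin{theorem}\label{survival}
There is a number $\theta\in(0,\infty)$ with $\mathbb P(Z_n>0)\sim\theta\gamma^n\,\bP(\tau_n=n)$ as $n\to\infty$.
\end{theorem}

The next two theorems describe the last generation and the environment of a surviving population.

\begin{theorem}\label{yaglom}
Given $Z_n>0$, the variable $Z_n$ converges in distribution to a random variable with values in $\mathbb N$. Moreover $\sup_n\mathbb E[Z_n^\beta\mid Z_n>0]<\infty$ for all $\beta<1$.
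\end{theorem}

\begin{theorem}\label{path}
There is an $\mathbb N_0$-valued random variable $J$, independent of $L^*$, such that
\[ \big((Y^n,n-\tau_n)\mid Z_n>0\big)\dto(L^*,J)\ . \]
\end{theorem}

The main result is the bottleneck theorem, for which \cite{af01} contains a precursor. We state it in a joint form, whose marginals are the two assertions of Theorem 1.4 in \cite{abkv}.

\begin{theorem}\label{main}
Let $0<t_1<\cdots<t_r<1$, $n_i=\lfloor nt_i\rfloor$ and
\[ \mu(i)=\min\big\{j\le i:\inf_{t\le t_j}L^*_t=\inf_{t\le t_i}L^*_t\big\}\ . \]
There are i.i.d.\ pairs $(V_1,W_1),\ldots,(V_r,W_r)$ with values in $\mathbb N\times(0,\infty)$, independent of $L^*$, such that given $Z_n>0$
\[ \Big(Y^n,\Big(Z_{\tau_{n_i}},\frac{Z_{n_i}}{e^{S_{n_i}-S_{\tau_{n_i}}}}\Big)_{1\le i\le r}\Big)\dto\Big(L^*,\big(V_{\mu(i)},W_{\mu(i)}\big)_{1\le i\le r}\Big)\ . \]
\end{theorem}

The proof in \cite{abkv} uses the $h$-transformed walks and Tanaka's decomposition as developed in \cite{agkv}, a local estimate for walks staying positive, iterated generating functions, a coupling of Geiger's conditioned tree \cite{ge} with the size-biased tree, and second moment bounds. The later papers \cite{bk,dy} build on these methods; for the general theory see \cite{kv}. None of these tools is used here.

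Our proof has two main ingredients. The first is that the conditioned process is \emph{exactly} the size-biased process $\tilde Z$ under $\bP$, weighted by $1/\tilde Z_n$. The second is a rearrangement of the environment which keeps the minimum of the walk at the origin while the time interval grows. In the rearranged environment the limits $V$ and $W$ exist almost surely. Positivity of $W$ comes from the supermartingale $e^{S_k}/\tilde Z_k$, and independence from the macroscopic path comes from the Hewitt--Savage law. The behaviour at the final time then follows by monotonicity.

Both ingredients are classical. Size-biased trees are due to Lyons, Pemantle and Peres \cite{lpp}. They serve as an approximation in \cite{abkv}, and the size-biased chain also occurs in recent work on subcritical survival probabilities \cite{sh}. The rearrangement is due to Feller \cite[XII.8]{fe} and Bertoin \cite{be}; see \cite{pt} for its infinite-horizon form. The closest relative of our Lemma \ref{bulk} is Afanasyev's limit theorem for critical processes with immigration \cite{af20}, where a two-sided environment is built from $h$-transforms. From \cite{abkv} we keep the decomposition at $\tau_n$ and the cutting of the walk at the times $n_i$. From \cite{agkv} we keep the Borel--Cantelli treatment of A3 and the idea of comparing the times $n$ and $(1+\delta)n$. What this paper contributes is the way these devices are combined.

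Section 2 contains the facts on random walks and Section 3 those on the size-biased process. Theorems \ref{survival} to \ref{path} are derived in Section 4, and Theorem \ref{main} in Section 5.

\section{Auxiliary results on random walks}

\paragraph{2.1 Classical facts and two estimates.}
Let $u_n=\bP(\tau_n=n)$ and $\bar S_n=\max(S_0,\ldots,S_n)$. Reversing the order of the increments (duality) shows that $u_n=\bP(S_1,\ldots,S_n<0)$, which is non-increasing, and that $S_n-S_{\tau_n}$ has the law of $\bar S_n$. Put $\rho=\bP(L_1<0)\in(0,1)$. We quote three results from fluctuation theory.
\begin{enumerate}[(F1)]
\item The sequence $u_n$ is regularly varying with index $\rho-1$, and $\tau_n/n$ converges in distribution to the Beta$(\rho,1-\rho)$ law \cite[Section 8.9]{bgt}.
\item Spitzer's identity \cite{sp}: for $0<s<1$ and $\lambda>0$
\[ (1-s)\sum_{k\ge0}s^k\,\bE[e^{-\lambda\bar S_k}]=\exp\Big(-\sum_{k\ge1}\frac{s^k}k\,\bE[1-e^{-\lambda S_k^+}]\Big)\ . \]
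\item Given $S_1,\ldots,S_n<0$, the process $Y^n$ converges in distribution to $L^-$ \cite{do,du}. The meander starts at $0$ and a.s.\ has no jump at time $1$.
\end{enumerate}
We also use that $L_t-\inf_{s\le t}L_s$, which is distributed as $\sup_{s\le t}L_s$, has no atoms for $t>0$. Indeed, $L$ enters $(0,\infty)$ immediately, so the supremum a.s.\ equals $\sup_{1/k\le s\le t}L_s$ for large $k$. The latter is the sum of $L_{1/k}$, which has a density, and an independent variable.

The map taking $L^-$ to $L^*$ is continuous on $D[0,1]$. Applied to the dual walk it yields $Y^n$ up to a shift by one step, which is negligible because $L^*$ starts at $0$ and has no jump at $1$. Hence (F3) gives
\begin{equation}\label{Lstar}
(Y^n\mid\tau_n=n)\dto L^*\ .
\end{equation}
For the same reason, and since $a_{n-l}\sim a_n$, a fixed number $l$ of extra steps does not matter. If the first $n-l$ steps are conditioned on $\tau_{n-l}=n-l$ and the last $l$ steps have a law not depending on $n$, then
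\begin{equation}\label{append}
d(Y^n,Y^{n-l})\to0\quad\text{in probability.}
\end{equation}
Here $d$ is the Skorohod metric, which is dominated by the uniform one. From now on $\varphi:D[0,1]\to[-1,1]$ denotes an arbitrary $d$-Lipschitz function. These functions suffice for testing weak convergence.

\begin{lemma}\label{conv}
Let $\lambda>0$ and $d_j=\bE[e^{-\lambda S_j};\tau_j=0]$. Then $D=\sum_{j\ge0}d_j<\infty$ and
\[ \bE[e^{-\lambda(S_n-S_{\tau_n})}]=\sum_{j=0}^nu_{n-j}d_j\sim Du_n\ . \]
\end{lemma}

\begin{proof}
By duality $d_j=\bE[e^{-\lambda S_j};S_j=\bar S_j]$. Thus $D=\sum_{k\ge0}\bE[e^{-\lambda H}]^k<\infty$, where $H$ is the first weak ascending ladder height. The equality in the lemma is the decomposition at $\tau_n=n-j$. Call its left side $e_n$ and put $U_n=u_0+\cdots+u_n\sim nu_n/\rho$. By dominated convergence
\[ e_0+\cdots+e_n=\sum_{j\le n}d_jU_{n-j}\sim DU_n\ . \]
As $e_n=\bE[e^{-\lambda\bar S_n}]$ is non-increasing, the monotone density theorem \cite[Theorem 1.7.2]{bgt} gives $e_n\sim Du_n$.
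\end{proof}

\begin{lemma}\label{small}
For $0<\beta<1/\alpha$ there is a $\delta>0$ such that
\[ \bP(\bar S_n\le n^\beta)+\bP(-S_{\tau_n}\le n^\beta)=O(n^{-\delta})\ . \]
\end{lemma}

\begin{proof}
Take $s=1-1/n$ and $\lambda=n^{-\beta}$ in (F2). The left side is at least $(1-s^{n+1})\bE[e^{-\lambda\bar S_n}]\ge\bP(\bar S_n\le n^\beta)/2e$. Fix $\kappa\in(\alpha\beta,1)$. For large $n$ and $n^\kappa\le k\le n$ we have $a_k\ge n^\beta$ and $s^k\ge1/4$, so
\[ s^k\,\bE[1-e^{-\lambda S_k^+}]\ge\tfrac18\bP(S_k>a_k)\ge c \]
for some constant $c>0$. Therefore the right side of (F2) is $O(n^{-c(1-\kappa)})$. The same argument applies to $-S$.
\end{proof}

\paragraph{2.2 Feller's rearrangement.}
We distribute $Q_1,Q_2,\ldots$ one at a time over the integers. If $S_n\ge0$, then $Q_n$ takes the first free place among $1,2,\ldots$ If $S_n<0$, it takes the first free place among $0,-1,\ldots$ After $n$ steps the occupied places are $-A_n+1,\ldots,B_n$, say. Since $S$ oscillates under $\bP$, both $A_n$ and $B_n$ tend to infinity a.s. We obtain a two-sided environment $(\check Q_k)_{k\in\mathbb Z}$, which is a function of $\Pi$. Define its walk by $\check S_0=0$ and $\check S_k-\check S_{k-1}=\log m(\check Q_k)$, and let
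\[ w_n=(\check Q_{-A_n+1},\ldots,\check Q_{B_n})\ . \]
Finally put
\[ \eta(q)=m(q)^{-2}\sum_y y(y-1)q(y)\ . \]

\begin{lemma}\label{feller}
Under $\bP$ the following holds.
\begin{enumerate}[(i)]
\item $w_n$ has the same law as $(Q_1,\ldots,Q_n)$.
\item $\check S_k>0$ for $k<0$ and $\check S_k\ge0$ for $k>0$. Thus the walk belonging to $w_n$ has its first minimum at the place $0$.
\item $\Sigma=\sum_{i\in\mathbb Z}\eta(\check Q_{i+1})e^{-\check S_i}<\infty$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $w_n=(w_{n-1},Q_n)$ if $S_n\ge0$ and $w_n=(Q_n,w_{n-1})$ if $S_n<0$. By induction both vectors have the law of $(Q_1,\ldots,Q_n)$, and for both $S_n$ is the sum of the logarithmic means of the entries. Adding the two cases gives (i).

(ii) Let $G_n=\min(\check S_{-A_n},\check S_{B_n})$ and note that $\check S_{B_n}-\check S_{-A_n}=S_n$. In step $n$ one endpoint of the walk stays and the other is new. If $S_n\ge0$, the new endpoint is the right one and is at least as high as the left one. If $S_n<0$, it is the left one and is strictly higher than the right one. Hence $G_n\ge G_{n-1}\ge\cdots\ge G_0=0$, and (ii) follows.

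(iii) If $Q_n$ takes the place $i+1$, then $i=B_{n-1}$ or $i=-A_n$, so $\check S_i\ge G_{n-1}$. Thus
\[ \Sigma\le\sum_{n\ge1}\eta(Q_n)e^{-G_{n-1}}\ . \]
Choose $\beta$ with $1/(\alpha+\varepsilon)<\beta<1/\alpha$. By (i) and (ii), $G_n$ has the law of $\min(-S_{\tau_n},S_n-S_{\tau_n})$, so Lemma \ref{small} yields $\bP(G_n\le n^\beta)=O(n^{-\delta})$. The Borel--Cantelli lemma along the powers of $2$ and monotonicity give $G_n\ge(n/2)^\beta$ eventually a.s. On the other hand $\eta(Q)\le\zeta(a)+ae^{-X}$ and $\bE[e^{-X}]<\infty$, so $\bE[(\log^+\eta(Q))^{\alpha+\varepsilon}]<\infty$ by A3. Hence $\log^+\eta(Q_n)\le n^{1/(\alpha+\varepsilon)}$ eventually a.s., and the series converges.
\end{proof}

Let $\check Y^n$ be built from $w_n$ as $Y^n$ is built from $(Q_1,\ldots,Q_n)$. The next lemma says that its convergence to $L$ is mixing in the sense of R\'enyi, cf.\ \cite{ae}.

\begin{lemma}\label{mix}
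For every bounded measurable function $F$ of $\Pi$
\[ \bE[\varphi(\check Y^n)F]\to\bE[\varphi(L)]\,\bE[F]\ . \]
\end{lemma}

\begin{proof}
A permutation of $Q_1,\ldots,Q_k$ does not change $S_k,S_{k+1},\ldots$ For $n\ge k$ it therefore only permutes the $k$ consecutive entries of $w_n$ that form $w_k$. This moves $\check Y^n$ by at most $(|X_1|+\cdots+|X_k|)/a_n$ in the uniform norm, which tends to $0$. Consequently every weak $L^2$ limit point of the bounded sequence $\varphi(\check Y^n)$ is a.s.\ invariant under finite permutations of $\Pi$. By the Hewitt--Savage zero-one law it is constant, and by Lemma \ref{feller}(i) the constant is $\lim\bE[\varphi(Y^n)]=\bE[\varphi(L)]$. Weak compactness completes the proof.
\end{proof}

\section{The size-biased process}

\paragraph{3.1 Construction.}
For an offspring law $q$ let $\tilde q(y)=yq(y)/m(q)$. Given $\Pi$, take independent \emph{side branches} $(\tilde Z^i_k)_{k>i}$, $i\ge0$. Here $1+\tilde Z^i_{i+1}$ has the law $\tilde Q_{i+1}$, and from generation $i+1$ on $\tilde Z^i$ is an ordinary branching process in the environment $\Pi$. Then
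\begin{equation}\label{mean}
\bE[\tilde Z_k^i\mid\Pi]=\eta(Q_{i+1})e^{S_k-S_i}\ .
\end{equation}
Put
\[ \tilde Z_{j,k}=1+\sum_{j\le i<k}\tilde Z^i_k\ ,\qquad\tilde Z_k=\tilde Z_{0,k}\ . \]
By the \emph{block} $[j,k]$ we mean the family consisting of $Q_{j+1},\ldots,Q_k$ and of the $\tilde Z^i_l$ with $j\le i<l\le k$. Under $\bP$ blocks over non-overlapping intervals are independent, and the block $[j,k]$ is a copy of the block $[0,k-j]$.

\begin{lemma}\label{bias}
For bounded or non-negative measurable $F$
\begin{multline}\label{weight}
\mathbb E[F(Q_1,\ldots,Q_n,Z_0,\ldots,Z_n);Z_n>0]\\=\gamma^n\,\bE\big[F(Q_1,\ldots,Q_n,\tilde Z_0,\ldots,\tilde Z_n)/\tilde Z_n\big]\ .
\end{multline}
Given $\Pi$, the sequence $e^{S_k}/\tilde Z_k$ is a supermartingale. In particular
\begin{equation}\label{recip}
\bE[1/\tilde Z_n\mid\Pi]\le e^{S_{\tau_n}-S_n}\ .
\end{equation}
\end{lemma}

\begin{proof}
Given $\Pi$, the process $\tilde Z$ is a Markov chain on $\mathbb N$. With $q=Q_{k+1}$, its transition probability from $z$ at time $k$ to $y$ is
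\begin{equation}\label{kernel}
\tilde q*q^{*(z-1)}(y)=\frac y{z\,m(q)}\,q^{*z}(y)\ ,
\end{equation}
because each of $z$ i.i.d.\ summands has conditional mean $y/z$ when their sum is $y$. Along a path $1,z_1,\ldots,z_n$ in $\mathbb N$ the factors $y/(z\,m(q))$ telescope to $z_ne^{-S_n}$. Together with \eqref{tilt} this proves \eqref{weight}. Dividing \eqref{kernel} by $y$ and summing over $y\ge1$ gives at most $1/(z\,m(q))$, which is the supermartingale property. Applying it between the times $\tau_n$ and $n$, with $\tilde Z_{\tau_n}\ge1$, gives \eqref{recip}.
\end{proof}

\paragraph{3.2 The process at a minimum of the walk.}
Let
\[ R_n=e^{S_{\tau_n}-S_n}\tilde Z_n\ ,\qquad\xi_n=(\tilde Z_{\tau_n},R_n)\ . \]
Let $N_n$ be the least $K\ge0$ such that all side branches with index $i<\tau_n-K$ are extinct in generation $\tau_n$.

\begin{lemma}\label{bulk}
Under $\bP$ the following holds.
\begin{enumerate}[(i)]
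\item $(Y^n,\xi_n)\dto(L,(V,W))$, where $(V,W)$ takes values in $\mathbb N\times(0,\infty)$ and is independent of $L$.
\item The sequence $(N_n)$ is tight.
\item If $k_n\to\infty$, then $\max\{|R_k-R_n|:\tau_n+k_n\le k\le n\}\to0$ in probability, where $\max\emptyset=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\Pi$, take independent side branches $\check Z^i$, $i\in\mathbb Z$, in the environment $\check Q$. Put $\check Z_k=1+\sum_{i<k}\check Z^i_k$ and $\check R_k=e^{-\check S_k}\check Z_k$ for $k\ge0$. By \eqref{mean} and Lemma \ref{feller}
\[ \bE[\check R_k\mid\Pi]\le1+\Sigma<\infty\quad\text{a.s.} \]
In particular $V=\check Z_0$ is finite. So there is an a.s.\ finite $N$ such that all branches with index $i<-N$ are extinct in generation $0$. Given $\Pi$, the chain $(\check Z_k)_{k\ge0}$ has transitions of the form \eqref{kernel}. Hence $1/\check R_k$ is a positive supermartingale and has a finite limit. This means that $\check R_k\to W$ a.s.\ with $W>0$, and Fatou's lemma shows that $W<\infty$.

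By Lemma \ref{feller}(i) and (ii), the block $[-A_n,B_n]$ of this two-sided system is a copy of the block $[0,n]$, with the time $\tau_n$ placed at $0$. In this copy $Y^n$ becomes $\check Y^n$, and $N_n$ is at most $N$, which proves (ii). As soon as $A_n\ge N$, the variable $\tilde Z_{\tau_n}$ becomes $V$ and $R_{\tau_n+k}$ becomes $\check R_k$, $0\le k\le B_n$. Since $A_n,B_n\to\infty$ and $\check R_k\to W$ a.s., we obtain (iii), and the copy of $\xi_n$ converges a.s.\ to $(V,W)$. Thus for bounded continuous $g$
\[ \bE[\varphi(Y^n)g(\xi_n)]=\bE\big[\varphi(\check Y^n)\,\bE[g(V,W)\mid\Pi]\big]+o(1)\ . \]
By Lemma \ref{mix} the limit is $\bE[\varphi(L)]\,\bE[g(V,W)]$, which proves (i).
\end{proof}

\paragraph{3.3 A minimum at the final time.}
Given $\tau_n=k$, the block $[0,k]$ has the same law as under $\bP(\,\cdot\mid\tau_k=k)$. So Lemma \ref{bulk} describes these conditional laws on average over $k$. The next lemma removes the average.

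\begin{lemma}\label{end}
Given $\tau_n=n$, the pair $(Y^n,\tilde Z_n)$ converges in distribution to $(L^*,V)$, with $L^*$ and $V$ independent.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{epsK}
\epsilon_K=\limsup_{n\to\infty}\bP(N_n>K\mid\tau_n=n)\to0\quad\text{as }K\to\infty\ .
\end{equation}
The probability $p_n=\bP(\tau_n=n,N_n\le K)$ is non-increasing in $n\ge K$. Indeed, if this event occurs for the block $[0,n+1]$, then it occurs for the block $[1,n+1]$. Let $0<\delta<1$ and $n'=\lfloor(1+\delta)n\rfloor$. For $n\le k\le n'$
\[ \bP(N_{2n}>K\mid\tau_{2n}=k)=1-\frac{p_k}{u_k}\ge1-\frac{p_n}{u_{n'}}\ . \]
Averaging over these $k$ gives
\[ \frac{p_n}{u_n}\ge\frac{u_{n'}}{u_n}\Big(1-\frac{\bP(N_{2n}>K)}{\bP(n\le\tau_{2n}\le n')}\Big)\ . \]
By (F1), $u_{n'}/u_n\to(1+\delta)^{\rho-1}$ and $\bP(n\le\tau_{2n}\le n')$ has a positive limit. Now let $n\to\infty$, then $K\to\infty$ using Lemma \ref{bulk}(ii), and then $\delta\to0$. This proves \eqref{epsK}.

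Next fix $K\ge1$, and let $T_K\ge K$ be the $K$th strict descending ladder epoch of $S$, which is a.s.\ finite. For $K\le l\le n$ let $E_l$ be the event that $\tau_{n-l}=n-l$ and that the $K$th ladder epoch after $n-l$ is $n$. These events are disjoint subsets of $\{\tau_n=n\}$, and
\[ \bP(E_l\mid\tau_n=n)=\frac{u_{n-l}}{u_n}\,\bP(T_K=l)\to\bP(T_K=l)\ . \]
The limits add up to $1$. Given $E_l$, the blocks $[0,n-l]$ and $[n-l,n]$ are independent. The first is conditioned on $\tau_{n-l}=n-l$, and in the second $\tilde Z_{n-l,n}$ has the law of $\tilde Z_{T_K}$ given $T_K=l$. Also $\tilde Z_n=\tilde Z_{n-l,n}$ on $E_l\cap\{N_n\le K\}$. From \eqref{Lstar} and \eqref{append} we conclude that for $\psi:\mathbb N\to[-1,1]$
\[ \limsup_{n\to\infty}\Big|\bE[\varphi(Y^n)\psi(\tilde Z_n)\mid\tau_n=n]-\bE[\varphi(L^*)]\,\bE[\psi(\tilde Z_{T_K})]\Big|\le2\epsilon_K\ . \]
Take $\varphi=1$ and average the conditional expectations with respect to the law of $\tau_n$. Since $\tau_n\to\infty$, Lemma \ref{bulk}(i) gives $|\bE[\psi(V)]-\bE[\psi(\tilde Z_{T_K})]|\le2\epsilon_K$. The claim follows on letting $K\to\infty$.
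\end{proof}

\section{Proof of Theorems 1.1 to 1.3}

\begin{lemma}\label{three}
There is a finite non-zero measure $\nu$ on $\mathbb N\times\mathbb N_0$ such that for all $\psi:\mathbb N\times\mathbb N_0\to[-1,1]$
\[ \frac{\mathbb E[\varphi(Y^n)\psi(Z_n,n-\tau_n);Z_n>0]}{\gamma^nu_n}\to\bE[\varphi(L^*)]\int\psi\,d\nu\ . \]
\end{lemma}

\begin{proof}
By \eqref{weight} the left side equals
\begin{equation}\label{sum}
\sum_{j=0}^n\frac1{u_n}\,\bE\big[\varphi(Y^n)\psi(\tilde Z_n,j)/\tilde Z_n\,;\,\tau_n=n-j\big]\ .
\end{equation}
Let $d_j$ be as in Lemma \ref{conv} with $\lambda=1$. By \eqref{recip} the $j$th term is at most $u_{n-j}d_j/u_n$ in absolute value. These bounds converge to $d_j$, and by Lemma \ref{conv} their sum converges to $\sum_jd_j<\infty$. We may therefore pass to the limit term by term.

For the chain \eqref{kernel} started at $z$ put
\[ g_j(z)=\bE\big[\psi(\tilde Z_j,j)/\tilde Z_j\,;\,\tau_j=0\ \big|\ \tilde Z_0=z\big]\ . \]
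The supermartingale property gives $|g_j|\le d_j$. By \eqref{append} and the Markov property at time $n-j$, the $j$th term of \eqref{sum} equals
\[ \frac{u_{n-j}}{u_n}\,\bE\big[\varphi(Y^{n-j})g_j(\tilde Z_{n-j})\mid\tau_{n-j}=n-j\big]+o(1)\ . \]
By Lemma \ref{end} it converges to $\bE[\varphi(L^*)]\,\bE[g_j(V)]$. Finally, $\sum_j\bE[g_j(V)]$ is the integral of $\psi$ against a measure $\nu$ whose total mass lies between $\bE[1/V]>0$ and $\sum_jd_j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{survival} to \ref{path}]
The choice $\varphi=\psi=1$ gives Theorem \ref{survival} with $\theta=\nu(\mathbb N\times\mathbb N_0)$. Consequently, given $Z_n>0$, the pair $(Y^n,(Z_n,n-\tau_n))$ converges in distribution to the product of the law of $L^*$ and $\nu/\theta$. This contains Theorem \ref{path} and the first part of Theorem \ref{yaglom}. For the second part we may assume $0<\beta<1$. By \eqref{weight}, the conditional Jensen inequality, \eqref{recip} and Lemma \ref{conv}
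\[ \gamma^{-n}\,\mathbb E[Z_n^\beta]=\bE[\tilde Z_n^{-(1-\beta)}]\le\bE[e^{-(1-\beta)(S_n-S_{\tau_n})}]=O(u_n)\ .\qedhere \]
\end{proof}

\section{Proof of Theorem 1.4}

Put $t_0=n_0=0$, $t_{r+1}=1$, $n_{r+1}=n$ and $m=n_r$. For $1\le j\le r$ let $\xi_n^{(j)}$ be computed from the block $[n_{j-1},n_j]$ in the way that $\xi_k$ is computed from the block $[0,k]$. Let
\[ \mu_n(i)=\min\{j\ge1:\tau_{n_j}=\tau_{n_i}\}\ ,\quad 1\le i\le r\ . \]
We first show that each bottleneck is determined by the block in which it lies.

\begin{lemma}\label{blocks}
For $1\le i\le r$ we have $\xi_{n_i}-\xi_n^{(\mu_n(i))}\to0$ in $\bP$-probability.
\end{lemma}

\begin{proof}
Write $j=\mu_n(i)$ and $k_n=\lfloor\sqrt n\rfloor$. By the arcsine law in (F1) and Lemma \ref{bulk}(ii), with probability tending to $1$
\[ n_{j-1}+k_n<\tau_{n_i}<n_j-k_n\quad\text{and}\quad N_{n_i}\le k_n\ . \]
On this event the block $[n_{j-1},n_j]$ has its first minimum at $\tau_{n_j}=\tau_{n_i}$, and all side branches with index below $n_{j-1}$ are extinct by that time. Hence $\xi_n^{(j)}=\xi_{n_j}$. The pairs $\xi_{n_j}$ and $\xi_{n_i}$ have the same first coordinate. Since $\tau_{n_i}+k_n\le n_j\le n_i$, the difference of their second coordinates tends to $0$ in probability by Lemma \ref{bulk}(iii).
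\end{proof}

Now let $h_n=\bE[1/\tilde Z_n]=\gamma^{-n}\mathbb P(Z_n>0)$ and define two probability measures by
\[ d\hat\bP_n=\frac{d\bP}{h_n\tilde Z_n}\ ,\qquad d\bP^\circ_n=\frac{d\bP}{h_{n-m}\tilde Z_{m,n}}\ . \]
By \eqref{weight}, up to generation $n$ the law of $(\Pi,\tilde Z)$ under $\hat\bP_n$ is the law of $(\Pi,Z)$ given $Z_n>0$. The two measures are related by
\begin{equation}\label{density}
\frac{d\hat\bP_n}{d\bP_n^\circ}=c_n\frac{\tilde Z_{m,n}}{\tilde Z_n}\le c_n\ ,\qquad c_n=\frac{h_{n-m}}{h_n}\to c=(1-t_r)^{\rho-1}\ ,
\end{equation}
where the limit comes from Theorem \ref{survival} and (F1).

Under $\bP_n^\circ$ the blocks $[n_{j-1},n_j]$, $1\le j\le r+1$, are independent. The block $[0,m]$ keeps its $\bP$-law, and $[m,n]$ is distributed as $[0,n-m]$ under $\hat\bP_{n-m}$. We apply Lemma \ref{bulk}(i) to the first $r$ blocks and Theorem \ref{path} to the last one, and concatenate the paths. This gives, under $\bP^\circ_n$,
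\begin{equation}\label{free}
\big(Y^n,\xi_n^{(1)},\ldots,\xi_n^{(r)}\big)\dto\big(L^\circ,(V_1,W_1),\ldots,(V_r,W_r)\big)
\end{equation}
with independent components on the right. The $(V_j,W_j)$ are copies of $(V,W)$. The process $L^\circ$ runs like $L$ up to time $t_r$ and then continues with an independent copy of $L^*$, rescaled to length $1-t_r$.

The minima of the pieces converge jointly with \eqref{free}:
\[ \frac1{a_n}\min_{n_{j-1}\le k\le n_j}S_k\dto I_j=\inf_{t_{j-1}\le t\le t_j}L_t^\circ\ ,\quad1\le j\le r+1\ . \]
The $I_j$ are a.s.\ distinct. Indeed, for $j<k$ the difference $I_k-I_j$ is the sum of the independent variables $I_k-L^\circ_{t_j}$ and $L^\circ_{t_j}-I_j$, and the second has no atoms. Therefore, again jointly with \eqref{free}, the vector $\mu_n$ converges to the vector $\mu^\circ$ formed from $L^\circ$ as $\mu$ is from $L^*$. Likewise the indicator of $C_n=\{\tau_n>m\}$ converges to that of $C=\{I_{r+1}<\min_{j\le r}I_j\}$.

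\begin{lemma}\label{indicator}
As $n\to\infty$ we have $\bE_n^\circ\big|\tilde Z_{m,n}/\tilde Z_n-1_{C_n}\big|\to0$.
\end{lemma}

\begin{proof}
By \eqref{density} the complement of $C_n$ contributes $\hat\bP_n(\tau_n\le m)/c_n$. This tends to $0$ by Theorem \ref{path}.

Given $\Pi$, the weight $1/\tilde Z_{m,n}$ involves only side branches with index $i\ge m$. So under $\bP_n^\circ$ the earlier branches still evolve as ordinary branching processes in the environment $\Pi$. Together they have $\tilde Z_m-1$ members in generation $m$. If they are extinct in generation $\tau_n>m$, then $\tilde Z_n=\tilde Z_{m,n}$. Markov's inequality shows that on $C_n$
\[ \bP_n^\circ(\tilde Z_n\ne\tilde Z_{m,n}\mid\Pi,\tilde Z_m)\le\tilde Z_me^{S_{\tau_n}-S_m}=R_me^{-|\Delta_n|}\ , \]
where $\Delta_n=\min_{m\le k\le n}S_k-S_{\tau_m}$. The variables $R_m$ are tight by Lemma \ref{bulk}(i). Also $|\Delta_n|\to\infty$ in probability, because $\Delta_n/a_n\dto I_{r+1}-\min_{j\le r}I_j\ne0$. Thus the contribution of $C_n$ tends to $0$ as well.
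\end{proof}

We can now finish the proof. By \eqref{density}, Lemma \ref{indicator} and \eqref{free}, for bounded continuous $\Phi$
\begin{align*}
\hat\bE_n\big[\Phi\big(Y^n,\mu_n,(\xi_n^{(j)})_{j\le r}\big)\big]&=c\,\bE_n^\circ\big[\Phi\big(Y^n,\mu_n,(\xi_n^{(j)})_{j\le r}\big);C_n\big]+o(1)\\
&\to c\,\bE\big[\Phi\big(L^\circ,\mu^\circ,(V_j,W_j)_{j\le r}\big);C\big]\ .
\end{align*}
Taking $\Phi=1$ gives $c\,\bP(C)=1$, so the limit is the conditional expectation given $C$. The event $C$ depends on $L^\circ$ only. Hence, given $C$, the pairs $(V_j,W_j)$ are still i.i.d.\ and independent of $L^\circ$. By Theorem \ref{path}, $L^\circ$ given $C$ has the law of $L^*$. It follows that under $\hat\bP_n$
\[ \big(Y^n,(\xi_n^{(\mu_n(i))})_{i\le r}\big)\dto\big(L^*,(V_{\mu(i)},W_{\mu(i)})_{i\le r}\big)\ . \]
Finally, \eqref{density} gives $\hat\bP_n(E)\le c_n\bP(E)$ for every event $E$ determined by the block $[0,m]$. So Lemma \ref{blocks} also holds under $\hat\bP_n$, and we may replace $\xi_n^{(\mu_n(i))}$ by $\xi_{n_i}$. This is Theorem \ref{main}.\qed

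\end{document}
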